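# A short proof of the Kaftal–Ng–Zhang theorem on positive combinations of projections

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kaftal, Ng and Zhang characterized the positive combinations of projections in separable simple C\*-algebras with real rank zero, stable rank one, strict comparison of projections and finitely many extreme traces. Their proof uses the classification theory of AH-algebras and Brown's interpolation theorem. We give a short proof from the basic properties of real rank zero. It needs neither stable rank one nor separability. Their theorem on sums of two commutators also follows without these hypotheses.

## 1. Introduction

Let $A$ be a simple C\*-algebra of real rank zero. Let $T(A)$ be the compact convex set of densely defined lower semicontinuous traces on $A$, normalized at a fixed nonzero projection (at $1$ if $A$ is unital). These traces are finite and strictly positive on nonzero projections. We say that $A$ has *strict comparison of projections* if $T(A)\ne\emptyset$ and, for projections $p,q\in A$,
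$$\tau(p)<\tau(q)\ \text{ for all }\tau\in T(A)\quad\Longrightarrow\quad p\precsim q .$$
Each $\tau$ extends to a normal tracial weight $\bar\tau$ on $A^{**}$ [ORT, Proposition 5.2]. Let $R_a\in A^{**}$ denote the range projection of $a$. A *positive combination of projections* is a finite sum $\sum\lambda_jp_j$ with $\lambda_j\ge0$ and projections $p_j\in A$.

**Theorem A.** *Let $A$ be a simple C\*-algebra with real rank zero and strict comparison of projections. Suppose that $T(A)$ has finitely many extreme points.*

1. *An element $a\in A_+$ is a positive combination of projections if and only if $\bar\tau(R_a)<\infty$ for all $\tau\in T(A)$.*
2. *An element $a\in A$ is a linear combination of projections if and only if $\bar\tau(R_a)<\infty$ for all $\tau\in T(A)$.*

*If $A$ is unital, the trace condition always holds.*

**Theorem B.** *Let $A$ be a unital simple C\*-algebra with real rank zero and strict comparison of projections. Suppose $\tau(a)=0$ for all $\tau\in T(A)$. Then $a$ is a sum of two commutators. If $a=a^*$, it is a sum of two self-commutators $[x^*,x]$. In both cases the factors have norm at most $C\|a\|^{1/2}$, where $C$ is an absolute constant.*

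### Previous work

For separable $A$ of stable rank one, Theorem A is the main theorem of Kaftal, Ng and Zhang [KNZ, Theorem 6.1, Corollaries 6.5 and 6.6]. Under the same extra hypotheses they proved Theorem B, with four self-commutators in place of two [KNZ, Theorem 3.4]. Marcoux [M2] had proved that commutator result for algebras with a unique trace.

The proof of Theorem A in [KNZ] has three stages.

1. Trace-zero elements are written as sums of commutators. This uses Lin's embedding theorem for AH-algebras, Elliott–Gong classification, Thomsen's work on homogeneous algebras, and an iteration due to Fack [F].
2. Invertible positive elements are decomposed. This uses Marcoux's expression of commutators by projections [M1], and the density of the image of $K_0$ in the affine functions on the quasitrace simplex.
3. General positive elements are reduced to invertible ones. This uses stabilization, an embedding of a hereditary subalgebra into a corner, Brown's interpolation theorem, and a $2\times2$ lemma from [KNZ1].

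I know of no later direct proof of Theorem A, but there is related work on stages 1 and 3.

- Ng and Robert [NR] proved a commutator theorem for pure C\*-algebras whose quasitraces are traces. It offers a route to stage 1 without classification, through the Cuntz semigroup and traces on infinite products.
- Analogues of Theorem A for multiplier algebras appear in [KNZ2, KNZ3]. The second avoids interpolation by using comparison of positive elements. It keeps a $2\times2$ lemma and an embedding into a corner.
- Cui and Ma [CM] reduced two commutators to one when $A$ has a unique trace or stable rank one. Their proof takes the commutator theorems of [M2] and [KNZ] as input.

### What is new

Two elementary arguments replace the difficult parts.

- **Lemma 3** replaces all the structure theory in stage 1. We round a spectrum to integers, compare projections twice, and sum the diagonal of one partial isometry.
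- **Section 5** replaces stage 3. The parallelogram identity writes $a$ as a sum of three positive elements, each invertible in a corner.

The other steps are short versions of known arguments. They are credited where they occur and proved in full. The proofs of Theorems A and B quote no theorem on commutators or on spans of projections.

Theorem A is proved in Sections 2–5. Section 6 proves Theorem B and is not needed for Theorem A.

## 2. Preliminaries

We use two standard facts about real rank zero.

**(R1)** [BP] Real rank zero passes to hereditary subalgebras. Self-adjoint elements are norm limits of self-adjoint elements with finite spectrum, and likewise for positive elements. For $b\ge0$, the algebra $\overline{bAb}$ has an increasing sequence of projections as an approximate unit.

**(R2)** [Z1, AP] The monoid $V(A)$ of Murray–von Neumann classes of projections has Riesz refinement: if $\sum_i x_i=\sum_j y_j$, there are $z_{ij}$ with $x_i=\sum_jz_{ij}$ and $y_j=\sum_iz_{ij}$.

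In Sections 2–4 we work under the following hypothesis.

> **(H)** $B$ is a unital simple C\*-algebra of real rank zero. $T$ is a nonempty set of tracial states on $B$ such that $p\precsim q$ whenever $p,q\in B$ are projections with $\tau(p)<\tau(q)$ for all $\tau\in T$.

This hypothesis passes to nonzero corners, by restricting and normalizing the traces. Put
$$B_0=\{h\in B_{sa}:\tau(h)=0\text{ for all }\tau\in T\}.$$

The first lemma is a standard form of Zhang's divisibility theorem [Z2]. We include a proof for completeness.

**Lemma 1.** *Let $B$ be infinite-dimensional and let $k\ge1$. Every nonzero projection $q\in B$ is a sum of orthogonal projections $f_0+f_1+\dots+f_k$ with $f_0\precsim f_1\sim\dots\sim f_k$.*

*Proof.* The algebra $B$ has no minimal projections. By simplicity and (R1), every nonzero projection therefore majorizes two orthogonal equivalent nonzero projections. Iterating, we get $[q]=k^2y+x$ in $V(B)$ with $y\ne0$.

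By simplicity $x\le ny$ for some $n$. By (R2), $x=x_1+\dots+x_n$ with $y=x_i+x_i'$ for each $i$. Take a common refinement $y=\sum_\alpha y_\alpha$ of these $n$ decompositions of $y$. Then $[q]=\sum n_\alpha y_\alpha$ with integers $n_\alpha\ge k^2$. Write $n_\alpha=ka_\alpha+b_\alpha$ with $0\le b_\alpha<k\le a_\alpha$. The equation $[q]=\sum b_\alpha y_\alpha+k\sum a_\alpha y_\alpha$ gives the required decomposition. ∎

## 3. Trace-zero elements

We use two moves, each of which changes an element by a fixed number of self-commutators. The first is standard and moves the element to another corner. The second reduces its norm.

**Lemma 2.** *Let $e,f\in B$ be projections, where $e$ is a sum of $n$ projections each subequivalent to $f$. For $h\in B_0\cap eBe$ there is $h'\in B_0\cap fBf$ with $\|h'\|\le n\|h\|$ such that $h-h'$ is a sum of $2n$ terms $[x^*,x]$, with $x\in fBe\cup eBf$ and $\|x\|^2\le\|h\|$.*

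*Proof.* Choose partial isometries $v_1,\dots,v_n\in fBe$ with $\sum v_i^*v_i=e$. Put
$$h'=\sum v_ihv_i^*,\qquad y_i=v_ih_+^{1/2},\qquad z_i=h_-^{1/2}v_i^*.$$
Then $h-h'=\sum[y_i^*,y_i]+\sum[z_i^*,z_i]$. ∎

**Lemma 3.** *Suppose $B$ contains $24$ orthogonal projections equivalent to $e$. For $h\in B_0\cap eBe$ there is $h'\in B_0\cap eBe$ with $\|h'\|\le\|h\|/6$ such that $h-h'$ is a sum of $24^2$ terms $[x^*,x]$, with $x\in eBe$ and $\|x\|^2\le\|h\|$.*

*Proof.* We may assume $\|h\|=1$. By hypothesis, $M_{24}(eBe)$ is isomorphic to a corner of $B$. So its projections can be compared using the traces $\tau((x_{ij}))=\sum_i\tau(x_{ii})$, $\tau\in T$.

The spectrum of $12(e+h)$ lies in $[0,24]$. Approximate this element to within less than $1/2$ by a self-adjoint element of $eBe$ with finite spectrum, and round the eigenvalues to the nearest integers. The result is the sum of its spectral projections $p_i$ for the intervals $[i,\infty)$, $1\le i\le24$. Thus
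$$12(e+h)=p_1+\dots+p_{24}+d,\qquad \|d\|<1 .$$
Since $\tau(h)=0$, the projection $P=\operatorname{diag}(p_1,\dots,p_{24})$ satisfies
$$11\,\tau(e)<\tau(P)<13\,\tau(e)\qquad(\tau\in T).$$

Let $E_j$ be the diagonal matrix with $e$ in the first $j$ places and zeros elsewhere. By comparison, $E_{11}\sim P'$ for some $P'\le P$. Then $\tau(P-P')<2\tau(e)$ for all $\tau$, so $P-P'\sim R$ for some $R\le E_{13}-E_{11}$. Hence there is a partial isometry $V=(v_{ij})\in M_{24}(eBe)$ with
$$V^*V=P,\qquad VV^*=E_{11}+R .$$

Let $r$ be the sum of the diagonal entries of $R$. At most two are nonzero, so $0\le r\le2e$. Summing the diagonal entries of $V^*V-VV^*$ gives
$$\sum_{i,j}[v_{ij}^*,v_{ij}]=\sum_ip_i-11e-r=12h-(d+r-e).$$
Since $\|d+r-e\|\le2$, we can take $h'=(d+r-e)/12$ and the elements $v_{ij}/\sqrt{12}$. ∎

We now alternate the two moves. This is Fack's method [F]. The observation that it needs only a fixed reduction in norm, rather than arbitrarily good approximation, appears in [NR, Section 2].

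**Proposition 4.** *There is an absolute constant $M$ with the following property. If $B$ is infinite-dimensional, every $h\in B_0$ is a sum of $M$ terms $[x^*,x]$ with $\|x\|^2\le25\|h\|$.*

*Proof.* Write $1=f_0+\dots+f_{24}$ as in Lemma 1. Put $e_1=f_1$ and $g_1=f_2$. Using Lemma 1 with $k=2$, split recursively
$$g_n=r_{n+1}+e_{n+1}+g_{n+1},\qquad r_{n+1}\precsim e_{n+1}\sim g_{n+1}.$$
The $e_n$ are pairwise orthogonal. Each is subequivalent to $f_1$, so Lemma 3 applies to it. Since $e_n\sim g_n$, each $e_n$ is a sum of three projections subequivalent to $e_{n+1}$.

Lemma 2 moves $h$ to some $h_1\in B_0\cap e_1Be_1$ with $\|h_1\|\le25\|h\|$, at the cost of $50$ self-commutators. Given $h_n\in B_0\cap e_nBe_n$, apply Lemma 3 and then Lemma 2. With $K=24^2+6$, we obtain $h_{n+1}\in B_0\cap e_{n+1}Be_{n+1}$ such that
$$\|h_{n+1}\|\le\tfrac12\|h_n\|,\qquad h_n-h_{n+1}=\sum_{j=1}^{K}[x_{nj}^*,x_{nj}].$$
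Here $x_{nj}\in(e_n+e_{n+1})B(e_n+e_{n+1})$ and $\|x_{nj}\|^2\le\|h_n\|$.

For indices $n$ of the same parity, these corners are mutually orthogonal. So the series
$$X_j=\sum_{n\text{ odd}}x_{nj},\qquad Y_j=\sum_{n\text{ even}}x_{nj}$$
converge in norm to elements of norm at most $\|h_1\|^{1/2}$, and
$$h_1=\sum_{n\ge1}(h_n-h_{n+1})=\sum_{j=1}^K\big([X_j^*,X_j]+[Y_j^*,Y_j]\big).$$
Take $M=2K+50$. ∎

## 4. Invertible positive elements

A *symmetry* is a self-adjoint unitary, that is, an element $2p-1$ with $p$ a projection. The next lemma is a version of Marcoux's theorem [M1] that commutators are linear combinations of projections.

**Lemma 5.** *If $B$ is infinite-dimensional and $x\in B$ is a contraction, then $2[x^*,x]$ is a sum of $54$ symmetries.*

*Proof.* First let $p$ be a projection and $y\in(1-p)Bp$ a contraction. Put $s=2p-1$ and $t=y+y^*$. Then $\|t\|\le1$, $st=-ts$ and $st^2=[y^*,y]$. The self-adjoint elements
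$$u_\pm=t\pm s(1-t^2)^{1/2},\qquad w_\pm=s(t^2-1)\pm t(2-t^2)^{1/2}$$
have square $1$, and
$$2(y+y^*)=u_++u_-,\qquad 2[y^*,y]=s+s+w_++w_-.\tag{1}$$

Now use Lemma 1 to write $1=f_0+f_1+f_2$ with $f_i\precsim1-f_i$. Put $c=[x^*,x]$ and $x_{ij}=f_ixf_j$. Then $\|c\|\le1$ and
$$c=\sum_{i<j}(f_icf_j+f_jcf_i)+\sum_{i\ne j}[x_{ij}^*,x_{ij}]+\sum_i[x_{ii}^*,x_{ii}].$$
Formula (1) applies to each term of the first two sums. For the third, choose $v$ with $v^*v=f_i$ and $vv^*\le1-f_i$. The contractions $y=vx_{ii}$ and $z=v(x_{ii}x_{ii}^*)^{1/2}$ lie in $(1-f_i)Bf_i$, and
$$[x_{ii}^*,x_{ii}]=[y^*,y]-[z^*,z].$$
In total, $2c$ is a sum of $3\cdot2+6\cdot4+3\cdot8=54$ symmetries. ∎

**Proposition 6.** *Assume (H), with $T$ finite.*

1. *There are $n\in\mathbb N$ and $\delta>0$ such that every $h\in B_{sa}$ with $\|h\|\le\delta$ equals $\sum_{j=1}^n\lambda_js_j$ for some symmetries $s_j$ and scalars $\lambda_j\in[-1,1]$.*
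2. *Every invertible $a\in B_+$ is a positive combination of projections.*

*Proof.* (1) By (R1), the real span of the symmetries is dense in $B_{sa}$. If $B$ is finite-dimensional, take a basis of symmetries.

Otherwise, since $B_0$ is closed and has finite codimension, there are symmetries $s_1,\dots,s_l$ whose images form a basis of $B_{sa}/B_0$. Write
$$h=h_0+\sum_{j=1}^l\lambda_js_j,\qquad h_0\in B_0 .$$
Both $h_0$ and the $\lambda_j$ depend linearly and continuously on $h$. So if $\|h\|$ is small enough, then $|\lambda_j|\le1$ and $\|h_0\|\le2/25$. By Proposition 4 applied to $h_0/2$, and Lemma 5, $h_0$ is a sum of $54M$ symmetries.

(2) Choose $\varepsilon>0$ with $a\ge n\varepsilon1$. Choose a positive element $b$ with finite spectrum such that $\|a-n\varepsilon1-b\|\le\varepsilon\delta$. By (1),
$$a=b+\varepsilon\sum_{j=1}^n(1+\lambda_js_j).$$
Every term is positive and has finite spectrum. ∎

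The passage from (1) to (2) follows [FM] and [KNZ1, Proposition 2.7]. By scaling, part (1) also gives the uniform bounds of [KNZ, Theorem 4.4] on the number of projections and the size of the coefficients.

## 5. Proof of Theorem A

**Necessity in (1) and (2).** As in [KNZ], if $a=\sum\lambda_jp_j$ then $R_a\le\bigvee p_j$. Hence $\bar\tau(R_a)\le\sum\tau(p_j)<\infty$.

**Sufficiency in (1).** Let $\tau_1,\dots,\tau_m$ be the extreme points of $T(A)$. Their convex hull is $T(A)$, so they suffice to test comparison. In particular, every nonzero corner $qAq$ satisfies (H) with a finite set of traces. This has the following consequence.

> $(*)$ Let $q\in A$ be a projection and $z\in qA$. If $zc$ is an invertible element of $qAq$ for some $c\in A$, then $z^*z$ is a positive combination of projections.

Indeed, $(zc)(zc)^*\le\|c\|^2zz^*$, so $d=zz^*$ is invertible in $qAq$. By Proposition 6, $d=\sum\lambda_jp_j$ with $\lambda_j\ge0$ and projections $p_j\le q$. The element $w=d^{-1/2}z$ satisfies $ww^*=q$. So each $w^*p_jw$ is a projection, and $z^*z=w^*dw=\sum\lambda_jw^*p_jw$. The case $q=0$ is trivial.

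Now let $0\ne a\in A_+$ satisfy the trace condition. Choose $\varepsilon>0$ with $\varepsilon^2<\|a\|$, and a nonzero projection $p$ in the hereditary subalgebra generated by $(a-\varepsilon^2)_+$. Then $\varepsilon^2p\le\varepsilon^2\chi_{(\varepsilon^2,\infty)}(a)\le a$, so
$$b=a-\varepsilon^2p\ge0 .$$

Let $(e_j)$ be an increasing approximate unit of projections for $\overline{bAb}$. Since $e_j\le R_b\le R_a$, each sequence $(\tau_i(e_j))_j$ is bounded. So we can fix $n$ such that
$$\|b-b^{1/2}e_nb^{1/2}\|<\varepsilon^2,\qquad \sum_{j>n}\tau_i(e_j-e_{j-1})<\tau_i(p)\quad(1\le i\le m).$$

Choose successively, for $j>n$, partial isometries $v_j\in A$ with $v_j^*v_j=e_j-e_{j-1}$ and with mutually orthogonal range projections under $p$. Comparison allows this, because at step $j$ the unused part of $p$ has strictly larger trace than $e_j-e_{j-1}$ for every $\tau_i$.

For $n\le k<l$ we have
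$$\Big(\sum_{k<j\le l}v_jb^{1/2}\Big)^*\Big(\sum_{k<j\le l}v_jb^{1/2}\Big)=b^{1/2}(e_l-e_k)b^{1/2}.$$
Hence $y=\sum_{j>n}v_jb^{1/2}$ converges in norm, and
$$y\in pA,\qquad y^*y=b-b^{1/2}e_nb^{1/2},\qquad\|y\|<\varepsilon .$$

Put $x=e_nb^{1/2}$. Then $a=x^*x+\varepsilon^2p+y^*y$, and the parallelogram identity gives
$$a=x^*x+\tfrac12(\varepsilon p+y)^*(\varepsilon p+y)+\tfrac12(\varepsilon p-y)^*(\varepsilon p-y).$$
Statement $(*)$ applies to all three terms.

- We have $\varepsilon p\pm y\in pA$. The element $(\varepsilon p\pm y)p=\varepsilon p\pm yp$ is invertible in $pAp$, because $\|y\|<\varepsilon$.
- We have $x\in e_nA$. Since $e_n\in\overline{bAb}$, there is $c\in A$ with $\|e_n-b^{1/2}c\|<1$. Then $xce_n$ is invertible in $e_nAe_n$.

So $a$ is a positive combination of projections.

**Sufficiency in (2).** We argue as in [KNZ]. Let $Q=R_a\vee R_{a^*}$. Since $R_a\sim R_{a^*}$ in $A^{**}$, we have $\bar\tau(Q)\le2\bar\tau(R_a)<\infty$. The positive and negative parts of $\operatorname{Re}a$ and $\operatorname{Im}a$ have range projections under $Q$. Apply (1) to each of them. ∎

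## 6. Proof of Theorem B

We prove the theorem for any pair $(B,T)$ satisfying (H). The argument is Marcoux's reduction [M2], arranged so that the first factor of each commutator is self-adjoint. Assume $\|a\|=1$. We use the identity
$$[x^*,x]=[\operatorname{Re}x,\;2i\operatorname{Im}x].\tag{2}$$

**The matrix case.** This is classical. The eigenvalues of a self-adjoint trace-zero contraction $h$ can be ordered so that all partial sums $\sigma_j$ lie in $[0,2]$. To do this, take a nonnegative eigenvalue next if one remains and the current sum is less than $1$, and otherwise take a negative one. The weighted shift $x$ with weights $\sqrt{\sigma_j}$ satisfies $[x^*,x]=h$. Apply this to $\operatorname{Re}a$ and $\operatorname{Im}a$.

**The infinite-dimensional case.** Apply Lemma 1 to $q=1$ with $k=2M$, and put $D=f_1Bf_1$. This identifies $B$ with the corner of $M_{k+1}(D)$ determined by $\operatorname{diag}(r,1,\dots,1)$, where $r\in D$ is a projection equivalent to $f_0$. Index rows and columns by $0,\dots,k$.

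The element $\sum_ja_{jj}\in D$ is annihilated by $T$. Apply Proposition 4 in $D$ to its real and imaginary parts, then use (2) and rescale. This gives
$$\sum_{j=0}^ka_{jj}=\sum_{j=1}^k[b_j,c_j],$$
where the $b_j$ are self-adjoint contractions and the $\|c_j\|$ are bounded by an absolute constant. Put $b_0=c_0=0$ and
$$z_j=\sum_{l=0}^j\big(a_{ll}-[b_l,c_l]\big).$$
Then $z_0\in rDr$ and $z_k=0$. Set $z_{-1}=0$.

Define $X=X^*$ and $Y$ in $B$ by
$$X_{01}=X_{10}=r,\qquad X_{j,j+1}=X_{j+1,j}=1\ \ (1\le j<k),\qquad Y_{j+1,j}=z_j\ \ (0\le j<k),$$
with all other entries zero. Then $[X,Y]_{jj}=z_j-z_{j-1}$. So $a'=a-[X,Y]$ has diagonal entries $[b_j,c_j]$.

Let $X'=\operatorname{diag}(b_j+3j)_{j=0}^k$. For $j\ne l$, consider the map
$$y\longmapsto3(j-l)y+b_jy-yb_l$$
on the space of $(j,l)$ entries. By the Neumann series it is invertible, with inverse of norm at most $1$. Let $Y'_{jl}$ be the preimage of $a'_{jl}$, and let $Y'_{jj}=c_j$. Then $a'=[X',Y']$, so
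$$a=[X,Y]+[X',Y'].$$
All four norms are bounded by absolute constants, and $X,X'$ are self-adjoint.

If $a=a^*$, taking real parts gives $a=[X,i\operatorname{Im}Y]+[X',i\operatorname{Im}Y']$. By (2), this is a sum of two self-commutators, again with absolute bounds on the factors. ∎

**Remark.** Cui and Ma [CM, Proposition 2.7] prove the following for a unital simple C\*-algebra of real rank zero with a tracial state. If, in every nonzero corner, the trace-zero elements are exactly the sums of two commutators, then every trace-zero element of the algebra is a single commutator. Since (H) passes to corners, the proof above verifies this hypothesis. So their single-commutator theorem holds for every algebra in Theorem B, without assuming a unique trace or stable rank one.
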